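\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{qst}[dfn]{Question}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ad}{Ad}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cstar}{\mathrm{C}^*}
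\newcommand{\op}{\mathrm{op}}
\newcommand{\BG}{\mathcal{B}_G}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Commutative models of $\mathrm{C}^*$-dynamical systems in the equivariant bootstrap class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A separable $\Cstar$-algebra satisfies the Universal Coefficient Theorem exactly when it is $KK$-equivalent to a commutative one.
Meyer raised the question whether the equivariant bootstrap class of a cyclic group of prime order $p$ has the same description.
We show that it does for $p=2$ and does not for odd $p$.
More generally, for a compact Lie group $G$, all $G$-actions on separable type I $\Cstar$-algebras are $KK^G$-equivalent to actions on commutative ones if and only if $|G|\leq 2$.
For every finite group of larger order, we construct an outer action on a Kirchberg algebra with finite $K$-groups that lies in the bootstrap class and is not $KK^G$-equivalent to its opposite.
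When the group order acts invertibly, we characterize the actions with a commutative model by a descent condition on the cyclotomic parts of their equivariant $K$-theory.
\end{abstract}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

The bootstrap class of Rosenberg and Schochet \cite{RS} can be described in two ways.
It consists of the separable $\Cstar$-algebras that are $KK$-equivalent to a type I algebra, and it also consists of those that are $KK$-equivalent to a commutative algebra.
The second description says that, up to $KK$-equivalence, every algebra satisfying the Universal Coefficient Theorem comes from a space.

For a compact group $G$, Dell'Ambrogio, Emerson and Meyer \cite{DEM} introduced the equivariant bootstrap class $\BG$, and proved that it consists of the $G$-$\Cstar$-algebras that are $KK^G$-equivalent to an action on a type I algebra.
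This class has become the standard setting for the $K$-theoretic classification of group actions.
By the theorem of Gabe and Szab\'o \cite{GS}, outer actions of a finite group on stable Kirchberg algebras are classified by $KK^G$-equivalence.
Inside $\BG$, this equivalence is in turn governed by the universal coefficient theorems of K\"ohler \cite{Koehler} and of Meyer and Nadareishvili \cite{MN1,MN2}.
Here we are concerned with the second description of the bootstrap class.

\begin{dfn}\label{model}
A separable $G$-$\Cstar$-algebra \textit{has a commutative model} if it is $KK^G$-equivalent to $C_0(Y)$ for some second countable locally compact Hausdorff $G$-space $Y$.
\end{dfn}

Every such algebra lies in $\BG$.
Emerson \cite{Emerson} showed that the converse fails for the circle group.
His argument needs a point of the spectrum of the representation ring that does not come from a finite subgroup, so it does not apply to finite groups.
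In his study of actions of $\Z/p$, Meyer \cite[Section 1]{Meyer} left the following question open.

\begin{qst}\label{question}
Let $G$ be a cyclic group of prime order. Does every object of $\BG$ have a commutative model?
\end{qst}

We answer this question, and the corresponding one for every compact Lie group.
Finite groups are counted as Lie groups throughout.

\begin{maintheorem}[Theorem \ref{main}]\label{intro main}
For a compact Lie group $G$, the following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $G$ has at most two elements.
\item[$(2)$] Every object of $\BG$ has a commutative model.
\item[$(3)$] Every compact object of $\BG$ has a commutative model.
\end{itemize}
\end{maintheorem}

Our use of cyclotomic parts follows the recent work of Izumi and Ohara \cite{IO} on strongly self-absorbing actions.
They first invert the group order and study an action one cyclic subgroup at a time, through the cyclotomic part of its equivariant $K$-theory introduced in \cite{MN1}.
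They realize prescribed localizations by inductive limits, and they handle the remaining integral information with the exact triangles of K\"ohler and Meyer.
Our treatment of Question \ref{question} also has a divisible part and an integral part.

Let $G$ be finite of order $n$, let $H\subset G$ be a cyclic subgroup, and put $W_H=N_G(H)/H$.
The cyclotomic part $F^H_\ast(A)$ of a $G$-$\Cstar$-algebra $A$ is a module over $R_H\cong\Z[\zeta_{|H|},1/n]$ with a semilinear action of $W_H$.
We call $A$ \textit{$n$-divisible} if $n\cdot\id_A$ is invertible in $KK^G(A,A)$.

\begin{maintheorem}[Theorem \ref{descent}]\label{intro descent}
Let $G$ be a finite group of order $n$, and let $A\in\BG$ be $n$-divisible.
Then $A$ has a commutative model if and only if, for every cyclic subgroup $H\subset G$, there is a $\Z/2$-graded $\Z[1/n][W_H]$-module $N_H$ such that
\[F^H_\ast(A)\cong N_H\otimes_\Z R_H\]
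as graded $R_H\rtimes W_H$-modules, where $W_H$ acts diagonally on the right-hand side.
\end{maintheorem}

This already gives a negative answer to Question \ref{question} for odd primes.
For groups such as $(\Z/2)^k$, however, the condition of Theorem \ref{intro descent} always holds, and an integral obstruction is required.
We use the fact that a commutative algebra is equal to its opposite.

\begin{maintheorem}[Theorem \ref{not self-opposite} and Corollary \ref{Kirchberg}]\label{intro opposite}
Let $G$ be a finite group with $|G|>2$.
There is a pointwise outer $G$-action on a stable Kirchberg algebra $A$, with $K_0(A)$ finite and $K_1(A)=0$, that belongs to $\BG$ and is not $KK^G$-equivalent to the opposite action on $A^\op$.
If $|G|\leq2$, then every pointwise outer action on a stable Kirchberg algebra that belongs to $\BG$ is cocycle conjugate to its opposite.
\end{maintheorem}

\begin{rem}
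We add some comments on the scope of these results and on related work.
\begin{itemize}
\item[(1)] The new part of Theorem \ref{intro main} is the case of finite groups. For groups of positive dimension we only restrict to a circle and repeat Emerson's argument. The necessity of the condition in Theorem \ref{intro descent} is a direct consequence of Segal's localization theorem \cite{Segal}.
\item[(2)] Phillips \cite{Phillips} distinguished continuous-trace algebras from their opposites by the sign of the Dixmier--Douady class. Dadarlat, Hirshberg and Phillips \cite{DHP} constructed actions of the circle and of $\Z$ on simple nuclear algebras that are not equivariantly isomorphic to their opposites. Theorem \ref{intro opposite} also rests on a sign, namely the effect of complex conjugation on the Bott class. The Lefschetz numbers of a free action are divisible by $|G|$, and they detect this sign as soon as $1\not\equiv-1$ modulo $|G|$.
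\item[(3)] Question \ref{question} resembles Steenrod's problem of realizing modules by group actions on Moore spaces, which Carlsson \cite{Carlsson} answered in the negative. We do not use his method.
\item[(4)] We do not treat compact groups that are not Lie groups. For $|G|>2$, we do not characterize the objects with a commutative model outside the divisible case.
\end{itemize}
\end{rem}

The sections are arranged as follows.
In Section 1, we fix notation, state the results that we quote, and prove a lemma that realizes infinite matrices by $\ast$-homomorphisms.

In Section 2, we compute the cyclotomic parts of commutative algebras and prove Theorem \ref{intro descent}.

In Section 3, we construct commutative models for $G=\Z/2$.
The main step is to find six spaces that represent K\"ohler's generators so that all $KK^G$-morphisms between them come from continuous maps.

In Section 4, we prove Theorem \ref{intro opposite}, starting from the Cayley complex of a presentation of $G$.

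In Section 5, we deal with groups of positive dimension and complete the proof of Theorem \ref{intro main}.

\section{Preliminaries}

\subsection{The equivariant bootstrap class}

In this subsection $G$ is a compact Lie group.
All $\Cstar$-algebras are separable, and all locally compact spaces are second countable and Hausdorff.
We regard $KK^G$ as a tensor triangulated category with countable direct sums \cite{MeyerNest}, and we compose morphisms from right to left.
The suspension $\Sigma=C_0(\R)\otimes-$ satisfies $\Sigma^2\cong\id$.
For $f\in KK^G(A,B)$, we write $\cone(f)$ for the third object of an exact triangle
\[A\overset{f}{\longrightarrow}B\longrightarrow\cone(f)\longrightarrow\Sigma A.\]
If $f$ is a $\ast$-homomorphism, then $\cone(f)$ is the suspension of its mapping cone.
In particular, it is commutative when $A$ and $B$ are.
An object $A$ is \textit{compact} if $KK^G(A,-)$ commutes with countable direct sums.

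The class $\BG$ is the localizing subcategory generated by the algebras induced from actions of closed subgroups on matrix algebras.
By \cite[Theorem 3.10]{DEM}, an object lies in $\BG$ if and only if it is $KK^G$-equivalent to an action on a type I algebra.

Suppose that $G$ is finite, that $A$ is a $G$-$\Cstar$-algebra, and that $B$ has the trivial action.
There are natural isomorphisms
\begin{equation}\label{adjunctions}
KK^G(C(G)\otimes B,A)\cong KK(B,A),\qquad KK^G(A,C(G)\otimes B)\cong KK(A,B)
\end{equation}
(see \cite[(19) and (20)]{MeyerNest}).
They forget the action and then compose with the inclusion of, or the projection onto, the summand indexed by $e\in G$.
The objects of the thick subcategory generated by the algebras $C(G/H)$ are compact and dualizable \cite[Proposition 2.9]{DellAmbrogio}.

The next lemma is our tool for producing commutative algebras.

\begin{lem}\label{matrix}
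Let $C$, $E$, $C_a$ and $E_b$ $(a,b\in\N)$ be $G$-$\Cstar$-algebras.
\begin{itemize}
\item[$(1)$] The classes of equivariant $\ast$-homomorphisms $C\to\Sigma E$ form a subgroup of $KK^G(C,\Sigma E)$.
\item[$(2)$] Let $d_{ba}\colon C_a\to\Sigma E_b$ be equivariant $\ast$-homomorphisms such that, for each $a$, only finitely many $d_{ba}$ are nonzero. Then the morphism $\bigoplus_aC_a\to\bigoplus_b\Sigma E_b$ with matrix $([d_{ba}])$ is the class of an equivariant $\ast$-homomorphism.
\end{itemize}
\end{lem}

\begin{proof}
Choose mutually disjoint open intervals $I_a\subset\R$ and increasing homeomorphisms $I_a\cong\R$.
They give $\ast$-homomorphisms $\iota_a\colon C_0(\R)\to C_0(\R)$ with mutually orthogonal ranges, each homotopic to the identity.
\begin{itemize}
\item[(1)] The sum of $[d]$ and $[d']$ is represented by $(\iota_1\otimes\id)d+(\iota_2\otimes\id)d'$. Composing with the reflection of $\R$ changes the sign of a class.
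\item[(2)] The $\ast$-homomorphisms $((\iota_a\otimes\id)d_{ba})_b\colon C_a\to\bigoplus_b\Sigma E_b$ have mutually orthogonal ranges, so they combine to a $\ast$-homomorphism on $\bigoplus_aC_a$. It has the required class, because a morphism out of a direct sum is determined by its restrictions to the summands.\qedhere
\end{itemize}
\end{proof}

\subsection{Opposite algebras}

The opposite $A^\op$ of a $G$-$\Cstar$-algebra $A$ carries the action given by the same maps.
We identify it with the complex conjugate algebra by $a\mapsto\overline{a^\ast}$.
Taking complex conjugates of Kasparov bimodules defines an additive involutive functor $A\mapsto A^\op$, $f\mapsto f^\op$ on $KK^G$.
It preserves mapping cone sequences, and hence the long exact sequences attached to exact triangles.
Since $C_0(Y)^\op=C_0(Y)$, we obtain the following.

\begin{lem}\label{self-opposite}
If $A$ has a commutative model, then $A$ and $A^\op$ are $KK^G$-equivalent.
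\end{lem}

Applied to $KK(\C,A)$, the functor gives an isomorphism $\tau_A\colon K_0(A)\to K_0(A^\op)$.
By functoriality, $\tau_A$ commutes with the action of $G$, and
\begin{equation}\label{tau natural}
\tau_B\circ f_\ast=f^\op_\ast\circ\tau_A\qquad(f\in KK^G(A,B)).
\end{equation}
For $A=C(X)$, the map $\tau_A$ is complex conjugation of vector bundles.

\subsection{Cyclotomic parts and universal coefficient theorems}

Let $G$ be a finite group of order $n$, and let $H\subset G$ be a cyclic subgroup.
Let $\psi_H\in R(H)[1/n]$ be the idempotent whose character is $1$ on the generators of $H$ and $0$ elsewhere.
Explicitly,
\[\psi_H=\prod_{p}\Bigl(1-\frac{1+\chi_p+\dots+\chi_p^{p-1}}{p}\Bigr),\]
where $p$ runs over the prime divisors of $|H|$ and $\chi_p$ is a character of $H$ of order $p$.
Thus $|H|\psi_H$ lies in $R(H)$, and it restricts to zero on every proper subgroup of $H$.

\begin{dfn}[cf. {\cite{MN1}, \cite[Section 4]{IO}}]
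Put $R_H=\psi_HR(H)[1/n]\cong\Z[\zeta_{|H|},1/n]$.
The \textit{cyclotomic part} of a $G$-$\Cstar$-algebra $A$ at $H$ is
\[F^H_\ast(A)=\psi_H\bigl(K^H_\ast(A)[1/n]\bigr).\]
Conjugation by $N_G(H)$ makes it a $\Z/2$-graded $R_H\rtimes W_H$-module.
\end{dfn}

For $n$-divisible $A$, this is the kernel of the $|H|$-th cyclotomic polynomial on $K^H_\ast(A)$, which is the definition used in \cite{MN1,IO}; see \cite[Remark 4.5]{IO}.
For any $A$, the algebra $A\otimes M_{n^\infty}$ is $n$-divisible and has the same cyclotomic parts as $A$.

\begin{thm}[{\cite[Theorem 1.1]{MN1}}]\label{MN UCT}
Let $H$ run over representatives of the conjugacy classes of cyclic subgroups of $G$.
For every family $(M_H)_H$ of countable $\Z/2$-graded $R_H\rtimes W_H$-modules, there is an $n$-divisible $A\in\BG$ with $F^H_\ast(A)\cong M_H$ for all $H$, and it is unique up to $KK^G$-equivalence.
\end{thm}

We use Segal's localization theorem in the following special case.

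\begin{thm}[{\cite[Proposition 4.1]{Segal}}]\label{Segal}
Let $H$ be a finite cyclic group or the circle, and let $Y$ be a locally compact $H$-space.
Let $\mathfrak{p}$ be a prime ideal of $R(H)$ that does not contain the kernel of $R(H)\to R(K)$ for any proper closed subgroup $K$.
Then the restriction map
\[K_H^\ast(Y)\to K_H^\ast(Y^H)=K^\ast(Y^H)\otimes_\Z R(H)\]
becomes an isomorphism after localization at $\mathfrak{p}$.
\end{thm}

Finally, let $G=\Z/p$ for a prime $p$, and let $C_u$ be the mapping cone of the unital inclusion $\C\to C(G)$.
Put $Q=\C\oplus C(G)\oplus C_u$.
For any $A$, the group $U(A)=KK^G_\ast(Q,A)$ is a countable $\Z/2$-graded module over the ring $\mathfrak{K}=KK^G_\ast(Q,Q)^\op$.

\begin{thm}[{\cite{Koehler}; see also \cite[Section 2.3]{MN2}}]\label{Koehler}
The module $U(A)$ has a projective resolution of length one.
Two objects $A,B\in\BG$ are $KK^G$-equivalent if $U(A)\cong U(B)$ as graded $\mathfrak{K}$-modules.
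\end{thm}

\begin{cor}\label{presentation}
Let $G=\Z/p$ and $P=\bigoplus_\N(Q\oplus\Sigma Q)$.
Every $A\in\BG$ is $KK^G$-equivalent to $\cone(d)$ for some $d\in KK^G(P,P)$.
\end{cor}

\begin{proof}
As $Q$ is compact, $F=U(P)$ is the free graded module with countably infinitely many generators in each degree, and $U$ identifies $KK^G(P,P)$ with the graded endomorphisms of $F$.
Choose a surjection $F\to U(A)$.
Its kernel $F'$ is countable, and it is projective by Theorem \ref{Koehler} and Schanuel's lemma.
The Eilenberg swindle gives $F'\oplus F\cong F$.
Hence the exact sequence $F'\oplus F\rightarrowtail F\oplus F\twoheadrightarrow U(A)$ has the form $F\rightarrowtail F\twoheadrightarrow U(A)$.
If $d$ induces its first map, then $U(\cone(d))\cong U(A)$, and Theorem \ref{Koehler} applies.
\end{proof}

\section{Cyclotomic parts of commutative algebras}

In this section $G$ is a finite group of order $n$, and $\Lambda=\Z[1/n]$.
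We determine which families of modules in Theorem \ref{MN UCT} come from spaces.

\begin{prp}\label{F of a space}
For a locally compact $G$-space $Y$ and a cyclic subgroup $H\subset G$, there is an isomorphism of graded $R_H\rtimes W_H$-modules
\[F^H_\ast(C_0(Y))\cong K^\ast(Y^H)\otimes_\Z R_H.\]
\end{prp}

\begin{proof}
The restriction map $K^\ast_H(Y)\to K^\ast(Y^H)\otimes_\Z R(H)$ is $R(H)$-linear.
It intertwines conjugation by $N_G(H)$ with the diagonal action.
The ring $R_H$ is obtained from $R(H)$ by inverting $n|H|\psi_H$, an element that restricts to zero on all proper subgroups.
So Theorem \ref{Segal} applies to every prime ideal of $R(H)$ that comes from $R_H$.
It follows that the restriction map becomes bijective after tensoring with $R_H$ over $R(H)$.
\end{proof}

To prove a converse, we need two kinds of spaces.
The first kind carries a prescribed module.

\begin{lem}\label{Moore}
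Let $W$ be a finite group whose order divides $n$, and let $N$ be a countable $\Z/2$-graded $\Lambda[W]$-module.
Then there is a free locally compact $W$-space $Y$ with $K^\ast(Y)[1/n]\cong N$.
\end{lem}

\begin{proof}
Taking disjoint unions and products with $\R$, we may assume that $N$ is concentrated in degree $0$.
A submodule of a free $\Lambda[W]$-module is free over the principal ideal domain $\Lambda$.
By averaging over $W$, it is projective over $\Lambda[W]$.
The Eilenberg swindle therefore gives an exact sequence
\[\bigoplus_\N\Lambda[W]\overset{d}{\rightarrowtail}\bigoplus_\N\Lambda[W]\twoheadrightarrow N.\]
After multiplying the basis vectors of the first term by powers of $n$, we may assume that the entries of $d$ lie in $\Z[W]$.

Let $E=C_0(W\times\R^2)$, with $W$ acting by left translation, so that $K_0(E)=\Z[W]$ and $K_1(E)=0$.
The right translations are equivariant automorphisms of $E$.
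By Lemma \ref{matrix}, the matrix $d$ is induced by an equivariant $\ast$-endomorphism of $\bigoplus_\N E$.
Its cone is of the form $C_0(Y)$.
The action on $Y$ is free, since $Y$ is the union of an open and a closed invariant subset on which it is free.
The six-term exact sequence gives $K^\ast(Y)[1/n]\cong N$.
\end{proof}

The second kind isolates one conjugacy class of subgroups.
It is a commutative counterpart of the model actions in \cite[Section 3]{IO}, with the Burnside ring in place of the representation ring.

\begin{lem}\label{solenoid}
For each subgroup $H\subset G$, there is a locally compact $G$-space $Z_H$ with the following property.
For every locally compact $G$-space $Y$ and every subgroup $K\subset G$, we have, equivariantly for $N_G(K)$,
\[K^\ast((Y\times Z_H)^K)\cong\begin{cases}K^\ast(Y^K)[1/n]&\text{if $K$ is conjugate to $H$,}\\0&\text{otherwise.}\end{cases}\]
\end{lem}

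\begin{proof}
The degrees of the maps on fixed-point sets identify the zeroth equivariant stable stem with the Burnside ring.
This ring contains $n$ times every integer-valued function on the conjugacy classes of subgroups (see \cite[Chapters 1 and 8]{tomDieck}).
Hence there are a complex representation $V$ with $V^G\neq0$ and a pointed $G$-map $f$ from the one-point compactification $S^V$ to itself, such that $\deg f^K=n$ if $K$ is conjugate to $H$ and $\deg f^K=0$ otherwise.

Let $Z_H$ be the inverse limit of $S^V\overset{f}{\leftarrow}S^V\overset{f}{\leftarrow}\cdots$ with the base point removed.
Taking fixed points commutes with inverse limits.
So $K^\ast((Y\times Z_H)^K)$ is the inductive limit of copies of $K^\ast(Y^K\times V^K)$ along multiplication by $\deg f^K$.
The group $N_G(K)$ acts complex linearly on $V^K$, and hence fixes the Bott class.
Thus $K^\ast(Y^K\times V^K)\cong K^\ast(Y^K)$ equivariantly.
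\end{proof}

\begin{thm}\label{descent}
Let $A\in\BG$, and consider the following conditions.
\begin{itemize}
\item[$(1)$] $A$ has a commutative model.
\item[$(2)$] For every cyclic subgroup $H\subset G$, there is a $\Z/2$-graded $\Lambda[W_H]$-module $N_H$ with $F^H_\ast(A)\cong N_H\otimes_\Z R_H$ as graded $R_H\rtimes W_H$-modules.
\end{itemize}
Then $(1)$ implies $(2)$. If $A$ is $n$-divisible, the two conditions are equivalent.
\end{thm}

\begin{proof}
The first assertion is Proposition \ref{F of a space}, with $N_H=K^\ast(Y^H)[1/n]$.

Suppose that $A$ is $n$-divisible and satisfies (2).
Since $R_H$ is free over $\Lambda$, each $N_H$ is countable.
By Lemma \ref{Moore}, there is a free $W_H$-space $Y'_H$ with $K^\ast(Y'_H)[1/n]\cong N_H$.
We regard it as an $N_G(H)$-space and put $Y_H=G\times_{N_G(H)}Y'_H$.
The stabilizer of a point $[g,y]$ is $gHg^{-1}$, so the set of $H$-fixed points of $Y_H$ is $Y'_H$.
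Let $Y$ be the disjoint union of the spaces $Y_H\times Z_H$, where $H$ runs over representatives of the conjugacy classes of cyclic subgroups.
Lemma \ref{solenoid} and Proposition \ref{F of a space} give
\[F^H_\ast(C_0(Y))\cong N_H\otimes_\Z R_H\cong F^H_\ast(A)\]
for each representative $H$.
By \cite{RS}, there is a locally compact space $S$ such that $C_0(S)$ is $KK$-equivalent to $M_{n^\infty}$; we give it the trivial action.
Then $C_0(Y\times S)$ is an $n$-divisible object of $\BG$ with the same cyclotomic parts as $A$.
It is $KK^G$-equivalent to $A$ by Theorem \ref{MN UCT}.
\end{proof}

\begin{ex}\label{odd primes}
Let $G=\Z/p$ with $p$ odd, and let $q$ be a prime with $q\equiv1$ modulo $p$.
A primitive $p$-th root of unity in $\Z/q$ makes $\Z/q$ a module over $R_G=\Z[\zeta_p,1/p]$.
By Theorem \ref{MN UCT}, there is a $p$-divisible $A\in\BG$ with $K_\ast(A)=0$ and $F^G_\ast(A)=\Z/q$.
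The order of a finite module of the form $N\otimes_\Z R_G$ is a $(p-1)$-th power.
Hence $A$ has no commutative model.

The algebra $A\oplus A^\op$ is isomorphic to its opposite, and its cyclotomic part at $G$ has order $q^2$.
For $p\geq5$ it has no commutative model either, so the converse of Lemma \ref{self-opposite} is false.
\end{ex}

\section{Actions of $\Z/2$}

Throughout this section $G=\Z/2$, and our aim is the following theorem.

\begin{thm}\label{order two}
Every object of $\mathcal{B}_{\Z/2}$ has a commutative model.
\end{thm}

Let $\sigma$ be the real sign representation, let $\rho=2+2\sigma$ be the complex regular representation, and write $R(G)=\Z[t]/(t^2-1)$.
For a pointed compact $G$-space $Z$, let $\Ct(Z)$ be the algebra of continuous functions vanishing at the base point.
Thus $\Ct(S^V)=C_0(V)$ for a real representation $V$.
By Bott periodicity, $C_0(V)\otimes C_0(V)$ is $KK^G$-equivalent to $\C$.
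Tensoring with $C_0(V)$ is therefore an autoequivalence of $KK^G$.

For finite pointed $G$-CW complexes $Z$ and $Z'$, let
\[\{Z,Z'\}^G=\varinjlim_k\,[S^{k\rho}\wedge Z,S^{k\rho}\wedge Z']^G\]
be the group of stable equivariant maps.
Pulling back functions and cancelling the factor $C_0(k\rho)$ defines a homomorphism
\[\kappa\colon\{Z,Z'\}^G\to KK^G(\Ct(Z'),\Ct(Z)).\]
It is compatible with composition, with forgetting the action, and with smashing by $S^V$.

The mapping cone $C_u$ is isomorphic to $C_0(\sigma)$, and the mapping cone extension is
\begin{equation}\label{sign extension}
\Sigma C(G)\rightarrowtail C_0(\sigma)\overset{\ev_0}{\twoheadrightarrow}\C.
\end{equation}
Its boundary map $R(G)\to\Z$ in equivariant $K$-theory is the dimension, up to sign.
Hence
\begin{equation}\label{K of sigma}
K_1^G(C_0(\sigma))=0,\qquad(\ev_0)_\ast\colon K_0^G(C_0(\sigma))\overset{\cong}{\longrightarrow}\Z(1-t).
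\end{equation}

We consider the following set of six spaces:
\[\mathcal{Z}=\{S^1,\ S^\sigma,\ G_+\wedge S^1,\ S^{1+\sigma},\ S^{2\sigma},\ G_+\wedge S^2\}.\]
Their function algebras are $KK^G$-equivalent to $\Sigma\C$, $C_u$, $\Sigma C(G)$, $\Sigma C_u$, $\C$ and $C(G)$, respectively.
So their direct sum is $KK^G$-equivalent to $Q\oplus\Sigma Q$.
The choice of representatives matters: if $S^{2\sigma}$ were replaced by $S^2$, the proof below would break down.

\begin{prp}\label{full}
For all $Z,Z'\in\mathcal{Z}$, the group $KK^G(\Ct(Z'),\Ct(Z))$ is finitely generated, and $\kappa$ maps $\{Z,Z'\}^G$ onto it.
\end{prp}

\begin{proof}
We begin with the case where one of the two spaces is $G_+\wedge S^m$.
There are isomorphisms
\[\{G_+\wedge S^m,Z'\}^G\cong\{S^m,Z'\},\qquad\{Z,G_+\wedge S^m\}^G\cong\{Z,S^m\},\]
the second being the Wirthm\"uller isomorphism (see \cite[Chapter II]{LMS}).
Like the isomorphisms (\ref{adjunctions}), they forget the action and then compose with the inclusion of, or the projection onto, the summand indexed by $e$.
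They therefore correspond to (\ref{adjunctions}) under $\kappa$, and the problem becomes non-equivariant.
Non-equivariantly, each space in $\mathcal{Z}$ is a finite wedge of spheres of dimension $1$ or a finite wedge of spheres of dimension $2$.
Between spheres of different dimensions the $KK$-group vanishes.
Between spheres of the same dimension it is generated by a map of degree one.

Next let $Z=S^V$ and $Z'=S^{V'}$, with $V,V'\in\{1,\sigma,1+\sigma,2\sigma\}$.
We have
\[KK^G(C_0(V'),C_0(V))\cong K_0^G(C_0(V\oplus V')).\]
By Bott periodicity, $K_1^G(\C)=0$ and (\ref{K of sigma}), this group vanishes if the trivial representation occurs in $V\oplus V'$ an odd number of times.
In the remaining cases, either $V=V'$, or $\{V,V'\}$ is $\{1,1+\sigma\}$ or $\{\sigma,2\sigma\}$.
After cancelling a common representation sphere, we are left with three pairs $(Z,Z')$.
\begin{itemize}
\item[(1)] $(Z,Z')=(S^0,S^0)$.
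Let $\theta_0\in\{S^0,G_+\}^G$ correspond to the identity of $S^0$ under the Wirthm\"uller isomorphism.
By (\ref{adjunctions}), $\kappa(\theta_0)\in KK^G(C(G),\C)$ is the class of the representation of $C(G)$ on $\ell^2(G)$.
Let $\theta$ be the composite of $\theta_0$ with the collapse map $G_+\to S^0$.
Then $\kappa(\theta)=[\ell^2(G)]=1+t$.
Together with $\kappa(\id)=1$, it generates $R(G)$.

\item[(2)] $(Z,Z')=(S^0,S^\sigma)$.
Since $KK^G(\Sigma C(G),\C)=0$, the extension (\ref{sign extension}) shows that $KK^G(C_0(\sigma),\C)=R(G)\cdot[\ev_0]$.
Now $[\ev_0]=\kappa(a)$ for the inclusion $a\colon S^0\to S^\sigma$, and the claim follows from (1).

\item[(3)] $(Z,Z')=(S^\sigma,S^0)$.
The stable map $2-\theta$ has non-equivariant degree $0$, so its composite with $G_+\to S^0$ vanishes.
The cofibre sequence $G_+\to S^0\overset{a}{\to}S^\sigma$ gives $\eta\in\{S^\sigma,S^0\}^G$ with $\eta\circ a=2-\theta$.
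Then $(\ev_0)_\ast\kappa(\eta)=1-t$.
By (\ref{K of sigma}), $\kappa(\eta)$ generates $KK^G(\C,C_0(\sigma))$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{order two}]
For $Z,Z'\in\mathcal{Z}$ and $k\geq1$, consider the image of the set $[S^{k\rho}\wedge Z,S^{k\rho}\wedge Z']^G$ in $KK^G(\Ct(Z'),\Ct(Z))$.
It is a subgroup by Lemma \ref{matrix} (1), and it increases with $k$.
By Proposition \ref{full}, there is a single $k$ for which it is the whole group, for all $Z$ and $Z'$.
Let $Q_1,\dots,Q_6$ be the algebras $\Ct(S^{k\rho}\wedge Z)$ for $Z\in\mathcal{Z}$.
They are commutative, each of them is a suspension, and every element of $KK^G(Q_i,Q_j)$ is the class of an equivariant $\ast$-homomorphism.

Put $P'=\bigoplus_\N(Q_1\oplus\dots\oplus Q_6)$, and let $A\in\BG$.
By Corollary \ref{presentation}, $A$ is $KK^G$-equivalent to $\cone(d)$ for some $d\in KK^G(P',P')$.
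Since the $Q_i$ are compact objects, $d$ is given by a matrix with finitely many nonzero entries in each column.
Every entry is the class of a $\ast$-homomorphism.
By Lemma \ref{matrix} (2), so is $d$.
The cone of this $\ast$-homomorphism is a commutative model of $A$.
\end{proof}

\section{Actions that differ from their opposites}

In this section $G$ is a finite group of order $n$.
We write $\ve\colon\Q[G]\to\Q$ for the augmentation, and $p_G=n^{-1}\sum_{g\in G}g$.

\subsection{The Cayley complex}

Fix a finite presentation of $G$, and let $X$ be the universal cover of the associated $2$-complex.
Thus $X$ is a finite, simply connected, free $G$-CW complex of dimension at most $2$.
Put
\[B=C(X),\qquad L=K_0(B),\qquad V=L\otimes_\Z\Q.\]
The skeleta of $X$ give a filtration of $B$ whose three subquotients are finite direct sums of $\Sigma^iC(G)$, for $i=0,1,2$.
The extensions involved are equivariantly semi-split.
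Hence $B$ lies in the thick subcategory generated by $C(G)$.

\begin{lem}\label{Cayley}
\begin{itemize}
\item[$(1)$] $B$ is non-equivariantly $KK$-equivalent to $\C^r$ for some $r$. In particular, $L$ is a free abelian group, $K_1(B)=0$ and $KK^G(B,\Sigma C(G))=0$.
\item[$(2)$] There is a $\Q[G]$-basis $e_1,\dots,e_m$ of $V$, contained in $L$, such that $\tau_B=2\pi-1$ on $V$. Here $\pi$ is the $\Q[G]$-linear map with $\pi(e_1)=p_Ge_1$ and $\pi(e_i)=0$ for $i\geq2$.
\end{itemize}
\end{lem}

\begin{proof}
\begin{itemize}
\item[(1)] The space $X$ is homotopy equivalent to a finite wedge of $2$-spheres. The last assertion follows from (\ref{adjunctions}).
\item[(2)] The Chern character identifies $V$ with $H^0(X;\Q)\oplus H^2(X;\Q)$. Complex conjugation acts by $1$ on the first summand and by $-1$ on the second. The cellular cochains of $X$ are free $\Q[G]$-modules and $H^1(X;\Q)=0$, so $V\cong\Q[G]^m$, where $m\geq1$ is the Euler characteristic of $X/G$. Since $H^0(X;\Q)\cong p_G\Q[G]$, semisimplicity gives
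\[H^2(X;\Q)\cong(1-p_G)\Q[G]\oplus\Q[G]^{m-1}.\]
The sum of these two isomorphisms provides a basis with the stated property. We multiply it by a positive integer so that it lies in $L$.\qedhere
\end{itemize}
\end{proof}

The Lefschetz number of an equivariant self-map of a free complex is divisible by the group order.
We need this classical fact for $KK^G$-morphisms.
It holds because the cyclotomic components of their traces vanish at all nontrivial cyclic subgroups.

\begin{lem}\label{Lefschetz}
For every $h\in KK^G(B,B)$, the trace $\Tr(h_\ast)$ of $h_\ast\colon L\to L$ is divisible by $n$.
\end{lem}

\begin{proof}
As $B$ is dualizable, $h$ has a categorical trace $\tr(h)\in KK^G(\C,\C)=R(G)$.
This trace is $R(G)$-linear in $h$.
It commutes with restriction to subgroups, since the restriction functors are symmetric monoidal.
We regard $\tr(h)$ as a virtual character.
By Lemma \ref{Cayley} (1), the restriction of $h$ to the trivial group is an integer matrix, so $\tr(h)(e)=\Tr(h_\ast)$.

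Let $g\neq e$, let $H=\langle g\rangle$, and put $x=|H|\psi_H\in R(H)$.
This virtual representation has dimension $0$.
It therefore acts as zero on $C(H)$ in $KK^H$, and hence on each subquotient of the skeletal filtration of $B$.
The long exact sequences give $x^3\cdot\id_B=0$ in $KK^H(B,B)$.
Thus $x^3\cdot\tr(h)|_H=0$.
Since $x(g)=|H|$, we get $\tr(h)(g)=0$.

Consequently, the multiplicity of the trivial representation in $\tr(h)$ is $\Tr(h_\ast)/n$, and this number is an integer.
\end{proof}

\subsection{Construction of the example}

Choose a positive integer $c$ with $cL\subset\bigoplus_i\Z[G]e_i$, and put
\[e_1'=cn^2e_1,\qquad e_i'=ne_i\quad(i\geq2),\qquad L'=\bigoplus_{i=1}^m\Z[G]e_i'.\]
Then $L'$ is a free $\Z[G]$-module of finite index in $L$, and $L'\subset nL$.
By (\ref{adjunctions}), the elements $e_i'$ define a morphism $\varphi\in KK^G(C(G)^m,B)$, which maps $K_0(C(G)^m)=\Z[G]^m$ isomorphically onto $L'$.
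Complete it to an exact triangle
\begin{equation}\label{triangle}
C(G)^m\overset{\varphi}{\longrightarrow}B\overset{j}{\longrightarrow}A\longrightarrow\Sigma C(G)^m.
\end{equation}
Then $A$ is a compact object of $\BG$.
We have $K_1(A)=0$, and $j_\ast$ identifies $K_0(A)$ with the finite group $L/L'$.

\begin{thm}\label{not self-opposite}
If $n>2$, then $A$ is not $KK^G$-equivalent to $A^\op$.
In particular, $A$ has no commutative model.
\end{thm}

\begin{proof}
Suppose that $\gamma\in KK^G(A,A^\op)$ is invertible.
We show that $n$ divides $2$.

The opposite of (\ref{triangle}) gives an exact sequence
\[KK^G(B,B^\op)\overset{j^\op_\ast}{\longrightarrow}KK^G(B,A^\op)\longrightarrow KK^G(B,\Sigma C(G)^m).\]
Its last term vanishes by Lemma \ref{Cayley} (1).
As $B^\op=B$, there is $h\in KK^G(B,B)$ with $j^\op\circ h=\gamma\circ j$.
Put $w=\tau_B^{-1}\circ h_\ast$, which is a $\Z[G]$-linear endomorphism of $L$.
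By (\ref{tau natural}),
\[j_\ast\circ w=\tau_A^{-1}\circ j^\op_\ast\circ h_\ast=\tau_A^{-1}\circ\gamma_\ast\circ j_\ast.\]
Hence $w(L')\subset L'$, and $w$ induces an automorphism of $L/L'$.

Write $w(e_1)=\sum_iw_ie_i$ with $w_i\in\Q[G]$.
Since $w(e_1)\in L$, we have $cw_i\in\Z[G]$ for all $i$.
Moreover,
\[w(e_1')=w_1e_1'+n\sum_{i\geq2}(cw_i)e_i'.\]
As $w(e_1')\in L'$, we obtain $w_1\in\Z[G]$ and
\begin{equation}\label{eigenvector}
w(e_1')\equiv w_1e_1'\pmod{nL'}.
\end{equation}

We claim that the integer $\ve(w_1)$ is coprime to $n$.
Let $p$ be a prime divisor of $n$.
Since $L'\subset pL$ and $w$ is surjective on $L/L'$, it is surjective on $L/pL$.
So $p$ does not divide $\det w$.
The restriction of $w$ to $L'$ has the same determinant, and hence $w$ is bijective on $L'/pL'$.
It is then also bijective on the space of $G$-coinvariants of $L'/pL'$, which has the classes of $e_1',\dots,e_m'$ as a basis over $\Z/p$.
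By (\ref{eigenvector}), $w$ multiplies the class of $e_1'$ by $\ve(w_1)$.
Therefore $p$ does not divide $\ve(w_1)$, which proves the claim.

Now we compute the trace of $h_\ast=\tau_B\circ w$ on $V$.
By Lemma \ref{Cayley} (2),
\[\Tr(h_\ast)=2\Tr(\pi w)-\Tr(w).\]
The map $\pi$ is a projection onto the line $\Q\,p_Ge_1$, and
\[\pi w(p_Ge_1)=\pi\Bigl(\sum_i\ve(w_i)p_Ge_i\Bigr)=\ve(w_1)p_Ge_1.\]
Thus $\Tr(\pi w)=\ve(w_1)$.
Next, $\Tr(w)$ is the trace over $\Z$ of an endomorphism of the free $\Z[G]$-module $L'$.
It equals $n$ times the sum of the coefficients of $e\in G$ in the diagonal entries, so it is divisible by $n$.
Lemma \ref{Lefschetz} now shows that $n$ divides $2\ve(w_1)$.
By the claim, $n$ divides $2$.

The last assertion of the theorem follows from Lemma \ref{self-opposite}.
\end{proof}

\begin{rem}
The algebra $A$ lies in the thick subcategory generated by $C(G)$, so $F^H_\ast(A)=0$ for all $H\neq\{e\}$.
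Condition (2) of Theorem \ref{descent} is automatic for $H=\{e\}$.
Hence $A$ satisfies that condition, and $A\otimes M_{n^\infty}$ does have a commutative model.
The divisibility assumption in Theorem \ref{descent} therefore cannot be dropped for any group of order greater than two.
\end{rem}

\subsection{Actions on Kirchberg algebras}

We quote two further results.
By \cite[Theorem 2.1]{Meyer}, every $G$-action on a separable nuclear $\Cstar$-algebra is $KK^G$-equivalent to a pointwise outer action on a stable Kirchberg algebra.
By \cite{GS}, two pointwise outer actions of a finite group on stable Kirchberg algebras are cocycle conjugate if and only if they are $KK^G$-equivalent.

\begin{cor}\label{Kirchberg}
\begin{itemize}
\item[$(1)$] If $n>2$, there is a pointwise outer $G$-action on a stable Kirchberg algebra with finite $K_0$-group and trivial $K_1$-group that belongs to $\BG$ and is not $KK^G$-equivalent to its opposite.
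\item[$(2)$] If $n\leq2$, every pointwise outer $G$-action on a stable Kirchberg algebra that belongs to $\BG$ is cocycle conjugate to its opposite.
\end{itemize}
\end{cor}

\begin{proof}
\begin{itemize}
\item[(1)] The object $A$ of Theorem \ref{not self-opposite} is $KK^G$-equivalent to an action on a type I algebra, which is nuclear. Apply Meyer's theorem to this action.
\item[(2)] The action has a commutative model, by \cite{RS} if $n=1$ and by Theorem \ref{order two} if $n=2$. By Lemma \ref{self-opposite}, it is $KK^G$-equivalent to its opposite, which is again a pointwise outer action on a stable Kirchberg algebra. Apply the Gabe--Szab\'o theorem.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
The complexification of an action on a real $\Cstar$-algebra is isomorphic to its opposite.
So the action in Corollary \ref{Kirchberg} (1) is not $KK^G$-equivalent to any such complexification.
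This excludes, for instance, all actions on $\Cstar$-algebras of untwisted \'etale groupoids that are induced by groupoid automorphisms.
\end{rem}

\section{The case of Lie groups of positive dimension}

For these groups, the obstruction is the one that Emerson \cite{Emerson} found for the circle.
We give the short argument for completeness.

\begin{prp}\label{positive dimension}
If $G$ is a compact Lie group of positive dimension, then some compact object of $\BG$ has no commutative model.
\end{prp}

\begin{proof}
Choose a circle subgroup $T\subset G$ and a finite-dimensional complex representation $E$ of $G$ that is nontrivial on $T$.
Put $x=[E]-(\dim E+1)\in R(G)$, and let $A$ be the cone of $x\in KK^G(\C,\C)$.
This is a compact object of $\BG$.

The restriction of $x$ to $T$ is a Laurent polynomial $q\in R(T)=\Z[t,t^{-1}]$, and $K_0^T(A)\cong R(T)/(q)$.
The constant term of $q$ and at least one other coefficient are nonzero, so $q$ has a zero $\lambda\in\C\setminus\{0\}$.
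The character of $E$ is bounded in absolute value by $\dim E$, and hence $|\lambda|\neq1$.
Let $\mathfrak{p}\subset R(T)$ be the kernel of evaluation at $\lambda$.
It contains no polynomial $t^k-1$ with $k\geq1$, and no nonzero integer.
For every locally compact $T$-space $Y$, Theorem \ref{Segal} gives
\[K_T^\ast(Y)_\mathfrak{p}\cong(K^\ast(Y^T)\otimes_\Z\Q)\otimes_\Q R(T)_\mathfrak{p},\]
which is a free $R(T)_\mathfrak{p}$-module.
On the other hand, $K_0^T(A)_\mathfrak{p}\cong R(T)_\mathfrak{p}/(q)$ is a nonzero torsion module.
So $A$ has no commutative model, even after restriction to $T$.
\end{proof}

\begin{thm}\label{main}
For a compact Lie group $G$, the following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $|G|\leq2$.
\item[$(2)$] Every object of $\BG$ has a commutative model.
\item[$(3)$] Every compact object of $\BG$ has a commutative model.
\end{itemize}
\end{thm}

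\begin{proof}
Condition (1) implies (2), by \cite{RS} for the trivial group and by Theorem \ref{order two} for $\Z/2$.
Clearly (2) implies (3).
If (3) holds, then $G$ is finite by Proposition \ref{positive dimension}, and $|G|\leq2$ by Theorem \ref{not self-opposite}.
\end{proof}

Our last example shows that actions without a commutative model occur among the most familiar strongly self-absorbing ones.

\begin{ex}
Let $G=\Z/3$ and $\zeta=e^{2\pi i/3}$.
Let a generator act on the CAR algebra $D=\bigotimes_\N M_4$ by $\bigotimes_\N\Ad\operatorname{diag}(1,1,1,\zeta)$.
This action is an inductive limit of actions on matrix algebras, so it belongs to $\BG$.
We have $K_0^G(D)\cong R(G)[1/(3+t)]$, where $t$ is the character taking the value $\zeta$ on the generator.
Hence
\[F^G_0(D)\cong\Z\Bigl[\zeta,\frac13,\frac1{3+\zeta}\Bigr].\]
The elements $3+\zeta$ and $3+\overline{\zeta}$ generate the two distinct prime ideals of $\Z[\zeta]$ above $7$.
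Thus the first acts invertibly on $F^G_0(D)$, and the second does not.
This cannot happen for a module of the form $N\otimes_\Z R_G$, because complex conjugation on the second factor intertwines the two multiplications.
By Theorem \ref{descent}, $D$ has no commutative model.
\end{ex}

\end{document}
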